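# Universal words on infinite sets: cardinality and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word that represents every self-map of one infinite set represents every self-map of every infinite set. For finite tuples of words this fails: there are tuples that are universal for $X^X$, or for $\operatorname{Sym}(X)$, exactly when $|X|>2^{\aleph_0}$. Moreover, universality of finite tuples is undecidable for both monoids. The results on tuples follow from a construction that encodes arbitrary relations $r=1$ by equations whose right-hand sides are unrestricted. The construction also shows that the congruence extension property is undecidable for finitely generated subgroups of a free group.

## 1. Introduction

Throughout, $X$ is an infinite set and $\mathfrak c=2^{\aleph_0}$. We write $T(X)$, $\operatorname{Sym}(X)$ and $I(X)$ for the monoids of self-maps, permutations and partial injections of $X$. Maps act on the right. Words contain no inverses unless they are called group words. A finite or infinite sequence of words $(w_i)$ is *universal* for a monoid $S$ if the equations $w_i=f_i$ have a common solution in $S$ for all $f_i\in S$.

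**Previous results.** Sierpiński [Si] and Banach [Ba] found infinite two-letter sequences that are universal for every $T(X)$. Galvin [Ga] found an infinite sequence of two-letter group words that is universal for every $\operatorname{Sym}(X)$.

The problem of recognising universal terms goes back to Isbell [Is]. For operations of arbitrary arity, Taylor [Ta] showed that every $\Pi^1_2$ class of cardinals containing $0$ and $1$ is the class in which some finite set of terms is universal. His theorem does not cover words, which are the unary terms. For words and $T(X)$, McNulty [Mc] and Hyde, Jonušas, Mitchell and Péresse [HJMP] gave sufficient conditions that restrict how the words overlap.

A single group word that is not a proper power is universal for every $\operatorname{Sym}(X)$, by work completed by Lyndon [Ly] and Dougherty and Mycielski [DM]. Droste and Shelah [DS] determined which infinite symmetric groups can be distinguished by the more general finite systems of equations with parameters. By [HJMP], universality of a sequence for $\operatorname{Sym}(X)$ or $I(X)$ passes to larger sets, and is independent of $X$ when $|X|>\mathfrak c$.

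This work left the following questions open.

1. Does universality of a word for $T(X)$ depend on $|X|$? This is part of Problem 27 in [Be]; see [HJMP, §1].
2. Does universality of a sequence for $T(X)$ depend on $|X|$ [HJMP, Question 3.1]?
3. Can the hypothesis $|X|>\mathfrak c$ be removed for $\operatorname{Sym}(X)$ and $I(X)$ [HJMP, Question 2.5]?
4. Can universal sequences be classified [HJMP, §§1, 3]?

**New results.** We answer the first three questions, and show that no algorithmic classification exists.

**Theorem A.** *A word that is universal for $T(Y)$ for one infinite set $Y$ is universal for $T(X)$ for every infinite set $X$.*

Call $(v_1,\dots,v_m)$ *universal modulo* $(r_1,\dots,r_k)$ for $S$ if the system $v_i=f_i$, $r_l=1$ is solvable in $S$ for all $f_i\in S$.

**Theorem B.** *Let $S$ be $T$ or $\operatorname{Sym}$. From finite tuples of words $\mathbf v,\mathbf r$ one can compute a finite tuple $\mathbf w$ with the following property. For every infinite $X$, the tuple $\mathbf w$ is universal for $S(X)$ if and only if $\mathbf v$ is universal modulo $\mathbf r$ for $S(X)$.*

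**Theorem C.** *For each $S\in\{T,\operatorname{Sym},I\}$ there is a sequence of words that is universal for $S(X)$ if and only if $|X|>\mathfrak c$. For $T$ and $\operatorname{Sym}$ it can be taken finite.*

In particular, the universality of one explicit finite tuple for $T(\omega_2)$ is equivalent to the continuum hypothesis.

A subgroup $H\le F$ has the *congruence extension property* (CEP) if $H\cap\langle\!\langle N\rangle\!\rangle_F=N$ for every $N\trianglelefteq H$. Its decidability in free groups is recorded as open in [GN].

**Theorem D.** *Let $X$ be any infinite set. It is undecidable whether a finite tuple of words is universal for $T(X)$, and likewise for $\operatorname{Sym}(X)$. It is also undecidable whether a finitely generated subgroup of the free group of rank two has the CEP.*

Replacing the letters by distinct terms of a universal sequence preserves universality and non-universality [HJMP, Proposition 1.2]. Hence two letters suffice in Theorems B–D for $T$, and four for $\operatorname{Sym}$. Finite examples become infinite sequences if one appends new letters before substituting.

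Besides the sequences of Sierpiński and Galvin, we use two classical theorems [LS]. The Novikov–Boone theorem gives a finitely presented group with unsolvable word problem. Magnus's Freiheitssatz says that a set of generators of a one-relator group is free if it omits a letter of the cyclically reduced relator. Section 5, which proves Theorem A, is independent of Sections 2–4.

## 2. Theorem B for $T(X)$

A *bracket* of length $K$ is an expression
$$B(z)=\alpha_0z\alpha_1z\cdots z\alpha_K,$$
where the $\alpha_i$ are new letters reserved for this bracket. Thus $B(1)=\alpha_0\cdots\alpha_K$. If $g=1$, then $B(g)=B(1)$. The more points $g$ moves, the more these two values can differ.

Write $\|g\|$ for the number of points moved by $g$. A set $Y$ is *displaced* by $g$ if $g$ is injective on $Y$ and $Yg\cap Y=\varnothing$. Call $g$ *good* if it displaces a set $Y$ with $\|g\|\le5|Y|$.

**Lemma 2.1.** *Let $B$ have length $5$. If $g$ is good and $f,f'\in T(X)$ differ at no more than $\|g\|$ points, then $B(g)=f$, $B(1)=f'$ is solvable in $T(X)$.*

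*Proof.* Let $Y$ witness that $g$ is good. If $|Y|=|X|$, let $\alpha_0=\dots=\alpha_4=\alpha$ be an injection into $Y$. Then $(\alpha g)^5$ and $\alpha^5$ are injections with disjoint images, so a suitable $\alpha_5$ exists.

Otherwise the set $Z$ of fixed points of $g$ outside $Yg$ has size $|X|$. Partition $\{x:xf\ne xf'\}$ into sets $D_1,\dots,D_5$ of size at most $|Y|$. Put $\phi_0=\psi_0=1$. For $0\le i\le4$, choose an injection $\alpha_i$ sending $D_{i+1}\psi_i$ into $Y$ and its complement into $Z$, and put
$$\phi_{i+1}=\phi_i\alpha_ig,\qquad \psi_{i+1}=\psi_i\alpha_i.$$
By induction these maps are injective, and $x\phi_i=y\psi_i$ if and only if $x=y\notin D_1\cup\dots\cup D_i$. So we can choose $\alpha_5$ with $\phi_5\alpha_5=f$ and $\psi_5\alpha_5=f'$. ∎

**Lemma 2.2.** *Every $f\in T(X)$ can be written as $aba$ with $a$ injective and $ba^2$ good.*

*Proof.* Let $L=X\setminus Xf$. For each moved point $y\in Xf$ choose a preimage $y'$; necessarily $y'\neq y$. Each arrow $y'\to y$ meets at most two others. The initial points of a maximal family of disjoint arrows therefore form a displaced set $Y$ with $\|f\|\le |L|+3|Y|$. If $|L|\le|Y|$, take $a=1$ and $b=f$.

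Otherwise $\|f\|\le4|L|$. Choose $L'\subseteq L$ with $|L'|=|L|$ and $|X\setminus L'|=|X|$, and a bijection $a:X\to X\setminus L'$. Define $b$ by $(xa)b=xfa^{-1}$ on $Xa$, and as the identity on $L'$. Then $aba=f$. The map $g=ba^2$ satisfies $(xa)g=(xf)a$, so $\|g\|\le\|f\|+|L'|\le5|L'|$. It displaces $L'$, so it is good. ∎

Let $r$ be a word. For $k=1,2$ take new letters $a_k,c_k$ and brackets $B_k,C_k$ of length $5$. Define, in order,
$$u_k=C_k(1)\,c_k^2,$$
$$b_1=r\,B_1(u_1)\,a_2^2\,B_2(1),\qquad b_2=B_2(u_2)\,a_1^2\,B_1(1),$$
$$W_k=a_kb_ka_k,\qquad W_k'=c_k\,C_k(b_ka_k^2)\,c_k.$$
The idea is that a nontrivial value prescribed for $W_k$ allows $u_k$ to be nontrivial, through $W'_k$. That in turn gives $B_k$ enough freedom to produce the prescribed value.

**Proposition 2.3.**

1. *In any monoid, $W_1=W_2=W'_1=W'_2=1$ implies $r=1$.*
2. *Give the letters of $r$ values in $T(X)$ such that $r=1$. Then for all $f_k,f'_k\in T(X)$, the four equations $W_k=f_k$, $W'_k=f'_k$ can be solved in the new letters.*

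*Proof.* (1) An equation $aba=1$ makes $a$ invertible and gives $ba^2=1$. Thus $b_ka_k^2=1$. Then $W'_k=1$ reads $c_kC_k(1)c_k=1$, so $u_k=1$. With $P=B_1(1)a_2^2$ and $Q=B_2(1)a_1^2$, the equations $b_ka_k^2=1$ become $rPQ=1$ and $QP=1$. Hence $Q$ is invertible with inverse $P$, and $r=1$.

(2) Use Lemma 2.2 to write $f_k=a_k\beta_ka_k$ and $f'_k=c_k\gamma_kc_k$. Put $G_k=\beta_ka_k^2$, which is good, and $\lambda_k=\|G_k\|$.

There is a map $\gamma'_k$, differing from $\gamma_k$ at no more than $\lambda_k$ points, such that $U_k=\gamma'_kc_k^2$ is good and $\|U_k\|\ge\lambda_k$. Indeed, if $\|\gamma_kc_k^2\|\ge\lambda_k$, take $\gamma'_k=\gamma_k$. Otherwise choose disjoint sets $Y,Y'\subseteq Xc_k^2$ of size $\lambda_k$, and change $\gamma_k$ on $Y$ so that $U_k$ maps $Y$ bijectively to $Y'$. Then $\lambda_k\le\|U_k\|\le2\lambda_k$.

Choose $\rho_k$ with $a_k^2\rho_k=1$. Since $\beta_k=G_k\rho_k$, the maps $\beta_k$ and $\rho_k$ differ at no more than $\lambda_k$ points. By Lemma 2.1 we can choose the bracket letters so that
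$$C_k(G_k)=\gamma_k,\quad C_k(1)=\gamma'_k,\quad B_k(U_k)=\beta_k,\quad B_k(1)=\rho_k.$$
Now evaluate the words in order. We get $u_k=U_k$, then $b_1=\beta_1a_2^2\rho_2=\beta_1$ and $b_2=\beta_2a_1^2\rho_1=\beta_2$, and finally $W_k=f_k$ and $W'_k=f'_k$. ∎

To prove Theorem B for $T$, append to $\mathbf v$ these four words for each $r_l$, using new letters each time. Part (2) gives one implication. Part (1), with the appended words set equal to $1$, gives the other.

## 3. Theorem B for $\operatorname{Sym}(X)$

The same idea works for permutations, but we must also control the signs of finitely supported permutations. The first lemma is standard in substance; for infinite supports, sharp versions are in [Bt, DG].

**Lemma 3.1.** *For each $N\geq1$ one can compute $K(N)$ with the following property. Let $g,h\in\operatorname{Sym}(X)$ with $\|h\|\le N\|g\|$, and let $h$ be even if $\|g\|$ is finite. Then $h$ is a product of exactly $K(N)$ conjugates of $g$. Consequently, for a bracket of length $K(N)$ and any permutation $f$, the system $B(g)=hf$, $B(1)=f$ is solvable in $\operatorname{Sym}(X)$.*

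*Proof.* Since $g$ is conjugate to $g^{-1}$, a bounded even number of conjugates is enough. Assume $g\ne1$. If $\|g\|<6$, replace $g$ by a product of three conjugates with disjoint supports. Then $g$ displaces a set $Y$ whose size $\lambda$ is even or infinite, with $\|g\|\le6\lambda$ and $|X\setminus(Y\cup Yg)|=|X|$.

Let $\sigma$ be an involution with support $Y$. Then $\iota=g^{-1}\cdot\sigma g\sigma$ is an involution with $\lambda$ transpositions and $|X|$ fixed points. Let $\theta$ be any involution with $|X|$ fixed points and at most $\lambda$ transpositions, their number being even if $\lambda$ is finite. Then $\theta$ is a product of two conjugates of $\iota$: divide its transpositions between two factors, equally if $\lambda$ is finite, and add the same new transpositions to both.

Now $h$ is a product of two elements of order at most two, supported in its support. If both are finitely supported and odd, add a common new transposition. Each is then a product of at most $3N+1$ involutions such as $\theta$.

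For the last assertion, put $\pi_i=\alpha_0\cdots\alpha_{i-1}$. Then $B(g)=\bigl(\prod_{i=1}^{K}\pi_ig\pi_i^{-1}\bigr)B(1)$, and the values of $\pi_1,\dots,\pi_K,B(1)$ can be chosen freely. ∎

**Lemma 3.2.** *If $\aleph_0\le|Z|\le\mathfrak c$, there are two permutations of $Z$, the first without fixed points, whose common centraliser is trivial.*

*Proof.* For $0\in E\subseteq\mathbb N$, equip $\mathbb Z$ with $n\mapsto n+1$ and $\prod_{n\in E}(2n\ \ 2n{+}1)$. An isomorphism between two such structures is a translation preserving the least point moved by the second permutation. So it is the identity, and the two sets $E$ agree. Take a disjoint union of $|Z|$ distinct such structures. ∎

### The construction

By adding letters $q_i$ and relators $q_i^{-1}v_i$, we may assume that $\mathbf v=(q_1,\dots,q_m)$ consists of distinct letters and that the $r_l$ are group words. Add two letters $q_{m+1},q_{m+2}$ occurring in no relator. Then proceed as follows.

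1. Replace each letter by a product of $K(1)$ new letters, called *$y$-letters*. This gives words $\hat q_i$ and group words $\hat r_l$.
2. For each $l$ and each $y$-letter $y$, take new letters $s,t$ and form $\hat r_l[s,t]$, $[s,y]$ and $[t,y]$.
3. For each letter $z$ now in use, take a new letter $\bar z$. Replace $z^{-1}$ by $\bar z$ in the words of step 2, and add the words $z\bar z$. Call the resulting words $R_1,\dots,R_p$, and put $N=2+2\max|R_j|$.
4. With brackets of length $K(N+3)$, put
$$u=C_1(1)\cdots C_{2p}(1),\qquad W_{2j-1}=R_jB_j(u),\qquad W_{2j}=B_j(1),$$
$$W_0=C_1(W_1)\cdots C_{2p}(W_{2p}).$$

Let $\mathbf w=(\hat q_1,\dots,\hat q_{m+2},W_0,\dots,W_{2p})$. We establish three properties.

**(a)** *In any group, if all $W_j=1$, then every $\hat r_l$ commutes with every $y$-letter.*

Indeed, $u=W_0=1$, so $B_j(u)=B_j(1)=1$ and $R_j=1$. Hence the group words of step 2 equal $1$.

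**(b)** *Take a solution of $\mathbf r=1$ in $\operatorname{Sym}(X)$, and prescribe a sign for each $R_j$. The letters of steps 1–3 can be chosen so that they induce this solution, and each $R_j$ has the prescribed sign and $\|R_j\|\le N$. They can also be chosen so that all $R_j=1$.*

By Lemma 3.1 we can take each $y$-letter to be an involution with $|X|$ transpositions and $|X|$ fixed points. If an involution $y$ has infinitely many transpositions and fixed points, and $\tau$ swaps two of its fixed points, then $\tau y$ is conjugate to $y$. So $[s,y]=\tau$ for some $s$.

For each pair $(l,y)$ choose disjoint countably infinite $y$-invariant sets $Z_1,Z_2,Z_3$, such that $y$ is an involution of this kind on $Z_1$ and on $Z_2$, and is trivial on $Z_3$. Support $s$ on $Z_1\cup Z_3$ and $t$ on $Z_2\cup Z_3$. Working separately on the three sets, we can make each of $[s,y]$, $[t,y]$ and $[s,t]$ either trivial or a transposition, independently.

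Put $\bar z=z^{-1}\tau_z$, where $\tau_z$ is trivial or a transposition according to the sign prescribed for $z\bar z$. Each other $R_j$ is the corresponding word of step 2 multiplied by at most $|R_j|$ transpositions, whose number depends only on the $\tau_z$. So we can choose $s,t$ to give every $R_j$ its prescribed sign. Taking all $s,t,\tau_z$ trivial gives $R_j=1$.

**(c)** *Fix values for the letters of steps 1–3. Let $f_0,\dots,f_{2p}$ be permutations, and put $\lambda=\max_{j\ge1}\|f_j\|$. Suppose that each $h_j=R_j^{-1}f_{2j-1}f_{2j}^{-1}$ has $\|h_j\|\le(N+3)\lambda$, and is even if $\lambda$ is finite. Then the equations $W_j=f_j$ can be solved in the bracket letters.*

If $\|f_0\|\ge\lambda$, put $U=f_0$. Otherwise choose $U$ so that $f_0U^{-1}$ is a product of $\lambda$ disjoint $3$-cycles. In both cases $\|U\|\ge\lambda$. Choose $i\ge1$ with $\|f_i\|=\lambda$. By Lemma 3.1 we can arrange
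$$C_i(f_i)=f_0,\quad C_i(1)=U,\qquad C_j(f_j)=C_j(1)=1\ \ (j\ne i),$$
$$B_j(U)=h_jf_{2j},\qquad B_j(1)=f_{2j}.$$
Then $u=U$, so $W_j=f_j$ for $j\ge1$, and therefore $W_0=f_0$.

### Proof of the equivalence

Suppose that $\mathbf v$ is universal modulo $\mathbf r$, and prescribe values for $\mathbf w$. Solve $\mathbf r=1$ with the prescribed values of the $q_i$. If $\lambda=0$, use (b) to make all $R_j=1$. If $\lambda>0$, use (b) to get $\|h_j\|\le N+2\lambda$, with $h_j$ even when $\lambda$ is finite. Now (c) applies, so $\mathbf w$ is universal.

Conversely, suppose that $\mathbf w$ is universal, and prescribe $q_1,\dots,q_m$. By (a), for any $q_{m+1},q_{m+2}$ we can choose the other original letters so that each $r_l$ commutes with all the original letters. If $|X|\le\mathfrak c$, take $q_{m+1},q_{m+2}$ from Lemma 3.2. Then all $r_l=1$.

Let $|X|>\mathfrak c$. The orbits of $(q_1,\dots,q_m)$ are countable and have at most $\mathfrak c$ isomorphism types. Call a type *frequent* if it occurs more than $\mathfrak c$ times; at least one type is frequent. Let $Z$ consist of $\mathfrak c$ orbits of each frequent type and all orbits of the other types, so $|Z|=\mathfrak c$. Take $q_{m+1},q_{m+2}$ from Lemma 3.2 on $Z$, and trivial elsewhere.

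Each $r_l$ preserves the support $Z$ of $q_{m+1}$, and so fixes $Z$ pointwise. It therefore fixes pointwise the closure $Z'$ of $Z$ under the original letters and their inverses. Since $|Z'|=\mathfrak c$, the restrictions of $(q_1,\dots,q_m)$ to $Z'$ and to $Z$ are isomorphic. Hence $\mathbf r=1$ is solvable on $Z$ with the prescribed $q_1,\dots,q_m$.

The same argument, applied to $|X|$ copies of one orbit, gives a solution on $\mathfrak c$ copies of any orbit. The set $X\setminus Z$ is a disjoint union of sets of this form, so we obtain a solution on $X$. This completes the proof of Theorem B. ∎

## 4. Cardinality and undecidability

**Proof of Theorem C for $T$ and $\operatorname{Sym}$.** Let $B$ have length $5$ for $T$ and length $K(1)$ for $\operatorname{Sym}$. By Theorem B it suffices to consider
$$\bigl(a_1e_1a_1,\ a_2e_2a_2,\ B(c),\ B(1)\bigr)$$
modulo the relators
$$c^2,\qquad a_ij_i,\qquad s_ie_i,\qquad a_icj_ic,\qquad s_ice_ic\qquad(i=1,2).$$

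If $|X|\le\mathfrak c$, give the first two words the values supplied by Lemma 3.2. Then $a_i$ and $e_i$ are permutations, and the relators say that $c$ commutes with them. Hence $c=1$, and the last two words cannot take different values.

Let $|X|>\mathfrak c$. Every $f\in T(X)$ equals $aea$ with $a$ injective and $e$ surjective. To see this, choose $a$ with $Xa=Xf$ if $|Xf|=|X|$, and otherwise with $Xa\supseteq Xf$ and $|X\setminus Xa|=|X|$. In both cases $a^{-1}fa^{-1}$ extends to a surjection $e$. For $\operatorname{Sym}$ take $a=1$.

Solve the first two equations in this way, and choose $j_i,s_i$ with $a_ij_i=s_ie_i=1$. The four injections $a_i,s_i$ split $X$ into countable connected components of at most $\mathfrak c$ isomorphism types. Pair off isomorphic components, leaving at most one of each type unpaired. This gives an involution $c$ that commutes with the four injections and has $\|c\|=|X|$. All relators hold, and Lemma 2.1 or Lemma 3.1 solves the last two equations. ∎

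**Proof of Theorem C for $I$.** We use the following fact.

$(*)$ If $i:X\to X$ is an injection with $|X\setminus Xi|=|X|$, then every $f\in I(X)$ equals $i\pi i^{-1}$ for some permutation $\pi$.

To get $\pi$, extend $i^{-1}fi$ by sending the rest of $Xi$ into one half of $X\setminus Xi$, and then extend to a permutation. With Galvin's sequence, $(*)$ gives an infinite universal sequence for $I(X)$ over a finite alphabet. So we may use countably many letters.

Take the words $iB(g)i'$ and $iB(1)i'$, where $B$ has length $K(1)$. For each $k\in\mathbb N$ add the word $e_ks_k\pi_ke_ka_k$, and the four words $ptp$ with
$$p\in\{s_ke_k,\ \pi_k,\ a_kj_k,\ a_kgj_k\},$$
each with its own new letter $t$. If $p$ is a permutation, then $ptp$ can take any value. If $ptp=1$, then $p$ is a permutation.

Let $|X|\le\mathfrak c$. There are sets $E_k\subseteq X$ of size $|X|$ such that, whenever $x\ne y$, some $E_k$ contains $x$ but not $y$. For example, embed $X$ in $2^{\mathbb N}$, split $X$ into two halves, and take all unions of a half with a set $\{x:x_n=\epsilon\}$. Require every $ptp$ to be $1$, and $e_ks_k\pi_ke_ka_k$ to be a bijection $X\to E_k$. Then $e_k,s_k,\pi_k$ are permutations, $a_k$ has image $E_k$, and $j_k$ has domain $E_k$. Since $a_kgj_k$ is total, $g$ is defined on $E_k$ and maps it into itself. Thus $g=1$, and the first two words agree.

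Let $|X|>\mathfrak c$. We solve each equation $es\pi ea=f$ with $s,a$ total, $e=s^{-1}$ and $\pi$ a permutation. If $|\operatorname{dom}f|=|X|$, take $Xs=\operatorname{dom}f$, $\pi=1$ and $a=sf$. Otherwise take $Xs\supseteq\operatorname{dom}f$ with complement of size $|X|$, put $a=1$, and use $(*)$ to get $s\pi e=sf$. Put $j_k=a_k^{-1}$.

Membership in the sets $Xa_k$ divides $X$ into at most $\mathfrak c$ classes. Choose a permutation $g$ preserving each class, with $\|g\|=|X|$. Now every $p$ is a permutation, and $(*)$ and Lemma 3.1 solve the first two equations. ∎

**Proof of Theorem D.** Let $\Gamma$ be a finitely presented group with unsolvable word problem, presented as a monoid by finitely many relations $r_l=1$. Given a word $g$, apply Theorem B to $(B(g),B(1))$ modulo $\mathbf r$, obtaining a tuple $\mathbf w$.

If $g=1$ in $\Gamma$, then $\mathbf w$ is not universal. If $g\ne1$, let $\Gamma$ act freely on $X$. Then $g$ displaces a set of size $|X|$, so $\mathbf w$ is universal by Lemma 2.1 or Lemma 3.1. This proves the first two assertions.

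For the third, take the tuple $\mathbf w$ built in Section 3. Let $F$ be the free group on its letters, and let $H$ be the subgroup generated by its entries.

If $g\ne1$, every homomorphism $H\to\operatorname{Sym}(\mathbb N)$ extends to $F$. Every quotient of $H$ embeds in $\operatorname{Sym}(\mathbb N)$, so $H$ has the CEP.

Suppose that $g=1$. By (c), the entries of $\mathbf w$ can take any values in $\operatorname{Sym}(\mathbb N)$ for which $W_1$ has infinite support. In particular they can be free generators of a regular free permutation group. So $\mathbf w$ is a free basis of $H$, and $[\hat q_1,\hat q_2]$ is not in the normal closure of the $W_j$ in $H$.

In $F/\langle\!\langle W_0,\dots,W_{2p}\rangle\!\rangle$, however, (a) shows that the relators $\hat r_l$ are central in the subgroup generated by the $y$-letters. Since $g=1$ in $\Gamma$, these relators imply $\hat q_1=\hat q_2$. Hence $\hat q_1\hat q_2^{-1}$ is central in that subgroup, and $[\hat q_1,\hat q_2]=1$. So $H$ does not have the CEP.

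Finally, substituting Galvin's words for the letters embeds $F$ in the free group of rank two. This preserves both the extension of homomorphisms to $\operatorname{Sym}(\mathbb N)$ and the failure of the CEP. ∎

## 5. One word: proof of Theorem A

Fix a nonempty word $w$ over an alphabet $A$. We cut $w$ into pieces that do not overlap and treat the pieces as letters. We solve $w=f$ in these letters, and then return to $A$.

### 5.1. Pieces and weights

The decomposition follows Adian's treatment of special monoids [Ad]. Let $M$ be the least submonoid of $A^*$ containing $w$ such that $pq,qr\in M$ implies $p,q,r\in M$. Write $w=\delta_1\cdots\delta_n$ as a product of indecomposable elements of $M$. Call these the *pieces*, and let $\Delta$ be their set. Then
$$pq,\ qr\in\Delta\ \text{ and }\ q\ne\varepsilon\quad\Longrightarrow\quad p=r=\varepsilon.\tag{1}$$
In particular no piece is a suffix of another, so $\Delta^*$ is free on $\Delta$. An *action* assigns an arbitrary self-map of a set to each piece. A *partial action* assigns partial maps. We view both as directed graphs labelled by $\Delta$.

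A self-map of $Z$ is *Fredholm* if it restricts to a bijection $Z\setminus E\to Z\setminus E'$ with $E,E'$ finite. Its *index* $|E'|-|E|$ is well defined and additive under composition. If $pq$ and $qr$ are Fredholm, then $q$ has cofinite image and is injective on a cofinite set. So $q$ is Fredholm, and then so are $p$ and $r$. Thus, if $w$ has a Fredholm value, so does every element of $M$. The hypothesis of Theorem A therefore implies:

**(H)** *For some infinite $Y$, every $f\in T(Y)$ is the value of $w$ in an action. If $f$ is Fredholm, the pieces can be chosen Fredholm.*

From now on we assume only (H). Apply it to an injection of index $1$ and to a surjection of index $-1$. In the first case all prefixes of $w$ are injective, and in the second all suffixes are surjective. Taking the index, respectively its negative, gives homomorphisms $d,d':\Delta^*\to\mathbb Z$ with
$$d(w)=d'(w)=1,\qquad d(\delta_1\cdots\delta_i)\ge0,\qquad d'(\delta_1\cdots\delta_i)\le1\quad(0\le i\le n).\tag{2}$$
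In particular $w$ is not a proper power in $\Delta^*$.

### 5.2. From pieces to letters

Let $c$ be a longest piece. Let $D$ be the finite set of elements of $\Delta^*$ that are shorter than $c$ as words over $A$. None of them involves $c$. A *free ball* in a partial action is a set $yD$ such that the points $yg$, for $g\in D$, are defined and distinct. A partial action on an infinite set $Z$ is *ample* if it has $|Z|$ disjoint free balls.

The next lemma adapts the usual construction for non-overlapping words (compare [Mc, HJMP]). Ampleness deals with pieces that occur inside other pieces.

**Lemma 5.1.** *Every ample action on $X$ is induced by an assignment $A\to T(X)$.*

*Proof.* Let $P$ be the set of proper prefixes of pieces. The submonoid $P^*$ of $A^*$ is closed under prefixes. Define a partial action on $Z=X\times P^*$ by $(x,u)\cdot\delta=(x,u\delta)$ whenever $u\delta\in P^*$. Each point has at most one incoming edge, so $Z$ is a forest of rooted trees.

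Suppose that $ug\in P^*$ with $\varepsilon\ne g\in\Delta^*$. Let $p$ be the last nonempty factor in a factorisation of $ug$ over $P$. If $|p|\le|g|$, then $p$ begins with a nonempty suffix of a piece, contradicting (1). Hence $|g|<|p|<|c|$. So each tree of $Z$ embeds in any free ball, and each $(x,\varepsilon)$ is a tree by itself.

Embed the other trees in disjoint free balls, leaving $|X|$ points unused, and match the unused points with the points $(x,\varepsilon)$. This identifies $Z$ with $X$ so that the given action extends the partial action.

For $a\in A$, put $(x,u)a=(x,ua)$ if $ua\in P^*$. Otherwise, if $ua=u'\delta$ for a piece $\delta$, which is then unique, put $(x,u)a=(x,u')\cdot\delta$ using the given action. In the remaining case choose any value. Reading a piece $\delta$ from $(x,u)$ stays in $\{x\}\times P^*$ until the last letter, and in either case ends at $(x,u)\cdot\delta$. ∎

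### 5.3. Models of partial injections

In a partial action, if $xw$ is undefined, the *exit* of $x$ is the first missing edge on its path, viewed as a pair (vertex, piece). The partial action has *distinct exits* if different points have different exits.

**Lemma 5.2.** *Suppose that a partial action on $X$ has distinct exits, and that $w$ acts as a restriction of $f\in T(X)$ with the same image as $f$. Then it extends to an action in which $w=f$.*

*Proof.* Let $x$ have exit $(x\delta_1\cdots\delta_{i-1},\delta_i)$. Choose $z$ with $zw=xf$, and send the missing edge to $z\delta_1\cdots\delta_i$. Then $xw=xf$. These choices concern distinct edges. Define the remaining edges arbitrarily. ∎

A *model* of a partial injection $h$ is a partial action on the same set, with distinct exits, in which $w=h$. The orbits of $h$, meaning its connected components, are of six kinds: *cycles*, *lines* $\mathbb Z$, *rays* $\mathbb N$, *corays* $-\mathbb N$, *chains* (finite intervals with at least two points), and *isolated points* (outside both domain and image).

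**Lemma 5.3.** *Every orbit other than a chain has a model, and the union of $\aleph_0$ copies of it has an ample model. For cycles and lines these models are total.*

*Proof.* On a cycle, line or ray let $\delta$ translate by $d(\delta)$ wherever possible. On a coray use $d'$. By (2), $w$ translates by $1$ wherever possible, and there is at most one exit.

For such an orbit $O$, take the diagonal partial action on $O\times G$, where $G$ is the group $\langle\Delta\mid w\rangle$. It is a model of $|G|$ copies of $O$. By the Freiheitssatz, $D$ embeds in $G$. So $(y,1)D$ is a free ball when $y$ is far from any endpoint of $O$. Take $\aleph_0$ copies of this model.

An isolated point has the empty model. For $\aleph_0$ isolated points, take $\aleph_0$ copies of the regular action of the free group on $\Delta\setminus\{c\}$, and leave $c$ undefined. Every path exits at the first occurrence of $c$, so the exits are distinct. This model is ample; call it the *free block*. ∎

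**Lemma 5.4.** *Every countably infinite family of chains has an ample model.*

*Proof.* Put $\eta_i=d'(\delta_1\cdots\delta_i)\le1$ and $\mu=\min\{\eta_i:\delta_{i+1}=c\}$. Let $t$ be the last index with $\delta_{t+1}=c$ and $\eta_t=\mu$.

We use two kinds of blocks. In a free block, call all the missing $c$-edges *open*. A *sink block* is the translation model on $-\mathbb N$ with the $c$-edges starting below $\mu$ removed; call the removed edges open. Its *top* is $0$. Its *entry* is $\mu-1+d'(c)=\eta_{t+1}-1\le0$, which has no incoming $c$-edge. In a free block choose any vertex as the entry.

Consider a rooted tree of blocks, with a free block at the root, in which every open edge is joined to the entry of its own child block. All pieces act as partial injections. A directed path that leaves a block never returns to it.

The $w$-path from a top visits $\eta_0,\eta_1,\dots$ until it would reach $1$. It meets no open edge, so it exits in its own block.

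Now let $x$ not be a top. While its $w$-path is in a given sink block, its position after $j$ steps is $k+\eta_j$ for some fixed $k\le-1$. Indeed, either it started at such a $k$, or it entered at a step $i+1$ with $\delta_{i+1}=c$, and then $k=\mu-1-\eta_i$. This has three consequences.

- The path is complete, since $k+\eta_j\le0$.
- Its $(t+1)$st edge $e(x)$ is open. This is clear in a free block, and in a sink block $k+\eta_t<\mu$.
- If $e(x)$ leads to a sink block, then $xw$ is the top of that block. Here $k=-1$, and by the choice of $t$ no later edge of the path is open.

So $w$ is a partial injection, undefined exactly at the tops, with distinct exits. The map $x\mapsto e(x)$ is injective. Since $xw$ lies in a deeper block than $x$, every orbit has an initial point. A complete $w$-path ending in a given block must use the edge entering that block, so there are at most $n$ such paths. Hence every block contains infinitely many initial points.

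We now choose the kinds of the blocks by induction on depth. The underlying countably branching tree is known in advance. Divide the given chains among its nodes, infinitely many to each. When a block is constructed, match its initial points bijectively with its chains. Call $x$ *penultimate* if $x=x_0w^{\ell-2}$, where $x_0$ is an initial point matched with a chain of $\ell$ points. Attach a sink block at each edge $e(x)$ with $x$ penultimate, and a free block at every other open edge. This rule depends only on the current block and its ancestors.

The tops are then exactly the points $xw$ with $x$ penultimate. So every orbit is a chain of its assigned length. The root block makes the model ample. ∎

### 5.4. Fredholm maps

**Lemma 5.5.** *Every Fredholm map $f$ of a countably infinite set is the value of $w$ in an ample action.*

*Proof.* First suppose that infinitely many components of $f$ are cycles of one length $m$. Set aside infinitely many of them, leaving infinitely many, and give those set aside an ample model. To the rest add $|Y|$ more $m$-cycles, and apply (H). The subset generated under this action by the original points is countable, and on it $w$ is isomorphic to the rest of $f$. This settles the first case.

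Otherwise $f$ has an infinite component, or has cycles of unbounded length. Let $C$ be a finite union of components that includes all components on which $f$ is not bijective, and includes an infinite component if there is one. The other components are cycles and lines.

Choose a finite set $C_0\subseteq C$ containing the finite components of $C$, the cycles in $C$, and all points that do not have exactly one preimage. Enlarge it to meet each component of $C$ in a nonempty connected set. Then $C\setminus C_0$ consists of finitely many *tails*: one-way infinite paths directed away from $C_0$ or towards it.

By (H) there is an action $\Omega$, with Fredholm pieces, in which $w$ is the disjoint union of $f|_C$ and $|Y|$ lines. Its graph is locally finite. Let $\Sigma$ be the finite set of vertices at which some piece has in-degree different from $1$. Let $K_0$ be the finite subgraph induced on the vertices within distance $2n$ of $\Sigma\cup C_0$. We keep $K_0$ and rebuild the rest of the action without the extra lines.

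*Patterns.* A *pattern* is a finite labelled graph $K\supseteq K_0$ such that:

- every vertex has at most one outgoing edge with each label;
- every vertex outside $\Sigma$ has at most one incoming edge with each label;
- all edges into $\Sigma$ belong to $K_0$.

Its *completion* $\hat K$ is obtained by repeatedly supplying every missing outgoing edge, and every missing incoming edge at a vertex outside $\Sigma$, always with a new vertex at the other end. It is an action consisting of $K$ with trees attached. Closed directed paths, and directed paths between vertices of $K$, lie in $K$.

In $\hat K$, a vertex within distance $n$ of $\Sigma\cup C_0$ has the same $w$-image and $w$-preimages as in $\Omega$. Every other vertex has exactly one $w$-preimage. Thus every vertex outside $C_0$ has exactly one $w$-preimage.

A *return* is a forward $w$-orbit that leaves $C_0$ and later re-enters it. If there is no return, the $w$-components meeting $C_0$ form a copy of $f|_C$, and the others are cycles and lines. We maintain two conditions: there is no return, and the cycles outside $C_0$ are matched with distinct cycles of $f$ outside $C$, of the same lengths. Both hold for $K_0$, because a return or cycle in $\hat K_0$ lies in $K_0\subseteq\Omega$.

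*Removing a line.* Suppose that $y\in K$ lies on a $w$-line in $\hat K$. This line traces a directed path labelled $\cdots www\cdots$, which enters $K$ once and leaves it once. Similarly the path of an outgoing tail leaves $K$ once, and that of an incoming tail enters it once.

Given one such leaving edge and one such entering edge, we can *splice* the two paths. Add to $K$ a directed arc, with new interior vertices, from the source of the leaving edge to the target of the entering edge. Label it so that the combined path reads $\cdots www\cdots$ in the correct phase at both ends. Take its length greater than $n$; we may increase it by any multiple of $n$. The result is a pattern.

Since $w$ is not a proper power, its $n$ cyclic shifts are distinct. So the whole arc can be traversed in only one phase. Any passage along it in another phase, followed forwards or backwards, turns off into an attached tree before reaching the other end. The intended splice is therefore the only new connection made by $w$ between vertices of $K$, and the only possible source of a new cycle.

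If $C$ is infinite, splice an outgoing tail to the entering edge of the line, or the leaving edge of the line to an incoming tail. Then $y$ lies on a tail. If $C$ is finite, splice the line to itself, choosing the arc so that the new cycle has the length of an unused cycle of $f$ outside $C$. This is possible because those lengths are unbounded. Both conditions are preserved. In either case the new status of $y$ is witnessed by a finite path in the pattern, so it persists in larger patterns.

*The limit.* Given $K_i$, add all edges of $\hat K_i$ that meet it. Add a disjoint copy of the tree $D$, with edges $g\to g\delta$. Then splice until no vertex of $K_i$ lies on a line, and call the result $K_{i+1}$.

The union of the $K_i$ is a countable action, and the copies of $D$ make it ample. It has no return, and every vertex outside $C_0$ has exactly one $w$-preimage. Every vertex lies on a matched cycle or in a component meeting $C_0$. So $w$ is isomorphic to the restriction of $f$ to $C$ and the matched cycles. Lemma 5.3 handles the remaining cycles and lines of $f$. ∎

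### 5.5. Completion of the proof

Let $X$ be infinite and $f\in T(X)$. In each component of $f$ choose its cycle, if there is one, and otherwise any forward orbit. The map $f$ is injective on the union of these sets. Extend that union to a transversal of the fibres of $f$, and let $h$ be the restriction of $f$ to the transversal.

Then $h$ is a partial injection with the same image as $f$. Every point eventually reaches the chosen set in its component. So each $h$-orbit lies in an $f$-invariant union of finitely many $h$-orbits.

We choose a countable $f$-invariant union $X_0$ of $h$-orbits, and an action on $X_0$ in which $w=f|_{X_0}$. There are three cases.

1. *There are infinitely many chains.* Put $X_0=\varnothing$.
2. *There are finitely many chains, and either an infinite orbit or infinitely many cycles.* Choose $X_0$ infinite, containing all chains and only finitely many orbits other than cycles. Then $f|_{X_0}$ is Fredholm, and Lemma 5.5 gives an ample action.
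3. *All but finitely many points are isolated.* Choose $X_0$ infinite, with infinite complement, and containing all non-isolated points. Then $f|_{X_0}$ has finite image, and so has an infinite fibre. Add $|Y|$ new points to that fibre, apply (H), and restrict to the subset generated by $X_0$. On this countable set $w$ is isomorphic to $f|_{X_0}$.

Sort the orbits outside $X_0$ into countably many classes: the chains form one class, and the other orbits are sorted by isomorphism type. The class of chains is empty or infinite. Split every infinite class into countably infinite families, and give each family an ample model by Lemma 5.3 or Lemma 5.4. Give the orbits in finite classes models by Lemma 5.3.

Together with the action on $X_0$, these form a partial action satisfying the hypotheses of Lemma 5.2. It is ample. For uncountable $X$ there are $|X|$ ample families. For countable $X$, ampleness comes from the chains in case 1, from $X_0$ in case 2, and from the isolated points in case 3.

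Lemma 5.2 extends it to an ample action with $w=f$, and Lemma 5.1 gives values for the letters of $A$. This proves Theorem A. ∎

**Corollary 5.6.** *If $w$ is universal for $T(X)$, then (2) has an integer solution $(d,d')$. If (2) has a solution with $d=d'$, then $w$ is universal for $T(X)$.*

*Proof.* The first assertion was proved in §5.1. If $d=d'$, translation by $d$ models every orbit, including chains. Lemma 5.2 then represents every $f$. If $f$ is Fredholm, only finitely many orbits have an endpoint, so the pieces are Fredholm. Thus (H) holds, and the proof above applies. ∎

We have not determined whether universality of a *single* word for $T(X)$ is decidable. By Theorem A, that question is the same for every infinite $X$.
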